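\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hq}{\mathbb{H}_1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\title{The critical rate of convergence in the macroscopic limit\\ of body attitude coordination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
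Degond, Frouvelle, Merino-Aceituno and Trescases formally derived the Self-Organized Hydrodynamics based on Quaternions (SOHQ) from a kinetic equation, under an unspecified assumption of strong convergence as the scaling parameter $\eps$ tends to zero. We determine how fast the convergence must be. If the kinetic solutions converge in $L^4$ at the rate $o(\eps^{1/3})$, their limit satisfies the SOHQ at almost every point where it is differentiable. No bound on their derivatives is needed. This rate is optimal, endpoint included: there are classical solutions, bounded in $C^{1/2}$, which converge locally uniformly at the rate $O(\eps^{1/3})$ to an analytic local equilibrium that violates the SOHQ. Both results hold for every noise level and every radial kernel with finite second moment, provided the alignment frequency exceeds a constant independent of $\eps$.
\end{abstract}

\paragraph{Keywords:} Body attitude coordination; quaternions; hydrodynamic limit; Generalized Collision Invariant; non-conservative system; resonant waves.

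\paragraph{AMS Subject Classification:} 35Q92, 35Q84, 35L60, 82C40.

\section{Introduction}

This paper concerns self-propelled agents which try to adopt the body attitude of their neighbours, up to some noise. The model was introduced with rotation matrices in Ref.~\cite{DFM} and with unitary quaternions in Ref.~\cite{Q}. The main theorem of Ref.~\cite{Q} (Th.~4.1 there) is formal. It says that the solutions $f^\eps$ of the rescaled kinetic equation tend to a local equilibrium $\rho M_{\bar q}$, and that $(\rho,\bar q)$ solves a first order system, the SOHQ, when the convergence is ``strong enough'' and the limit is ``regular enough''.

For a system of conservation laws, uniform convergence would be more than sufficient. Here only mass is conserved. The equation for $\bar q$ comes from the Generalized Collision Invariants (GCI) of Degond and Motsch \cite{DM}, which depend on the solution, so it involves products of oscillating functions with their derivatives. Our \textbf{main contribution} is to replace the formal hypothesis by an explicit one, a rate $o(\eps^{1/3})$, and to prove that the conclusion is false at the rate $O(\eps^{1/3})$.

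\medskip
The derivation was extended to higher dimensions in Ref.~\cite{DF}, again assuming smooth convergence. Rigorous results go in the opposite direction: they start from a smooth macroscopic solution and build kinetic solutions near it by a Hilbert expansion. For the Vicsek model, see Ref.~\cite{JXZ}, which works in a class of solutions with prescribed flux, and Ref.~\cite{JLZ}. For body attitudes, see Ref.~\cite{GL}. Such results do not identify the limit of an arbitrary convergent sequence of solutions.

The characteristic speeds of the macroscopic system are computed in Ref.~\cite{Hyp}, where its lack of conservation form is also discussed. Explicit twisted solutions are given in Ref.~\cite{DDN}. It is well known that the shocks of a non-conservative system depend on the small scales \cite{BCL}. In our example the small scales alter a limit which has no singularity.

Several tools are borrowed. The profile equations of Sec.~\ref{sec:opt} are a viscous form of the resonant interaction equations of Refs.~\cite{MR,HMR}. Three waves which amplify one another are known in plasma physics as an explosive triad \cite{CRS}. The exponent $1/2$, and the drift created by small loops, are familiar from Young integration and rough paths \cite{Y,Ly}. The density is controlled by a compensation argument in the spirit of Ref.~\cite{SK}.

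\medskip
We discuss the results in Sec.~\ref{sec:disc}. The macroscopic limit (Th.~\ref{th:limit}) is proved in Sec.~\ref{sec:limit} and its optimality (Th.~\ref{th:opt}) in Sec.~\ref{sec:opt}. The appendix contains inequalities between the constants of the model.

\section{Discussion of the main results}\label{sec:disc}

\subsection{Preliminaries on the kinetic model}

Let $\Hq\simeq\mathbb S^3$ be the group of unitary quaternions $q=(q_0,q_1,q_2,q_3)$. Imaginary quaternions are identified with vectors of $\R^3$, with basis $e_1,e_2,e_3$. The letter $i$ is reserved for Fourier analysis. An agent with attitude $q$ has velocity $v(q)=qe_1q^*$. All distributions are even in $q$. We write $z=(t,x)$ and $\cT=\pa_t+v\cdot\nabla_x$.

Let $\nu>0$ be the alignment frequency, $D>0$ the diffusion coefficient, $d=D/\nu$ the noise level and $\beta=2/d$. For $p\in\Hq$, let $M_p$ be the probability density proportional to $\exp(\beta(p\cdot q)^2)$, and set
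\[
\cC(f,p)=\nabla_q\cdot\Big(M_p\nabla_q\frac f{M_p}\Big),\qquad Q_f=\int_{\Hq}q\otimes q\,f\,dq .
\]
The largest eigenvalue of $Q_{M_p}$ is simple, with eigenvector $p$ \cite[Sec.~4.2]{Q}. The kernel $K\ge0$ is a radial function with integral one and finite second moment, and $K_\eps=\eps^{-3}K(\cdot/\eps)$. The rescaled kinetic equation of \cite[Sec.~4.1]{Q}, before any expansion, is
\begin{equation}\label{eq:kin}
\eps\,\cT f^\eps=\frac D4\,\cC(f^\eps,p^\eps),
\end{equation}
where $p^\eps(z)$ is a unit eigenvector for the largest eigenvalue of $K_\eps*_xQ_{f^\eps}$.

By a \emph{sequence of solutions} we mean nonnegative distributional solutions $f^\eps\in L^4_{\rm loc}(I\times\R^3;L^2(\Hq))$, along a sequence $\eps\to0$, whose densities $\int f^\eps dq$ are uniformly bounded. Here $I$ is an open interval. Where the eigenvalue is multiple, any measurable choice of $p^\eps$ is allowed.

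\subsection{The SOHQ system}

Put $M=M_1$, $\la g,h\ra=\int g\bar hM\,dq$ and $\la g\ra=\la g,1\ra$. We denote by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_{-1}$ the associated norms of $L^2$, $H^1$ and $H^{-1}$ on $\Hq$. The operator $\cA=-M^{-1}\nabla_q\cdot(M\nabla_q)$ is self-adjoint, and invertible on functions of zero mean. For $j=1,2,3$ define
\[
\phi_j=\beta q_0q_j,\qquad \psi_j=\gamma\cA^{-1}\phi_j,\qquad \psi^p_j(q)=\psi_j(qp^*),
\]
with $\gamma>0$ such that $\la\phi_j,\psi_k\ra=\delta_{jk}$. The smooth functions $\psi_j^p$ are the non-constant GCI associated with $p$. In this notation the constants of Ref.~\cite{Q} are $c_3=d/2$ and
\begin{equation}\label{eq:const}
c_1=\tfrac13\la4q_0^2-1\ra\in(0,1),\qquad c_4=\tfrac25\la(1-q_0^2)\phi_1\psi_1\ra,\qquad c_2=1-4c_4 .
\end{equation}

Given $\rho=e^\sigma$ and $\bar q$, let $\Omega=v(\bar q)$, $w_0=2(\pa_t\bar q)\bar q^*$ and $w_j=2(\pa_{x_j}\bar q)\bar q^*$. With sums over $j=1,2,3$, set
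\begin{align*}
E_0&=\pa_t\sigma+c_1\Omega\cdot\nabla_x\sigma+c_1\sum(w_j\times\Omega)\cdot e_j,\\
E&=w_0+c_2\sum\Omega_jw_j+d\,\Omega\times\nabla_x\sigma+c_4\sum\big((w_j\cdot\Omega)e_j+(w_j\cdot e_j)\Omega\big).
\end{align*}
The SOHQ is the system
\begin{equation}\label{eq:SOHQ}
\rho E_0=0,\qquad \rho E=0 .
\end{equation}
The first equation is $\pa_t\rho+\nabla_x\cdot(c_1\rho\Omega)=0$. The second is the equation for $\bar q$ of Ref.~\cite{Q}, multiplied on the right by $2\bar q^*$. At a zero of $\rho$ where the unknowns are differentiable, the derivatives of $\rho$ vanish and both equations hold trivially.

We will use the pointwise identities computed in \cite[Sec.~4.4]{Q}:
\begin{equation}\label{eq:formal}
\int_{\Hq}\cT(\rho M_{\bar q})\,dq=\rho E_0,\qquad \int_{\Hq}\cT(\rho M_{\bar q})\,\psi^{\bar q}\,dq=\rho E .
\end{equation}

\subsection{The meaning of ``strong enough''}

Suppose that $f^\eps$ converges to a smooth positive local equilibrium. For $\nu\ge\nu_0(d,K)$, our results decide whether the SOHQ must hold, on two scales of hypotheses:
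\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Hypothesis & SOHQ holds & SOHQ can fail\\
\hline
rate of convergence in $L^m_{\rm loc}$, $4\le m\le\infty$ & $o(\eps^{1/3})$ & $O(\eps^{1/3})$\\
\hline
uniform bound in $C^\alpha$ & $\alpha>1/2$ & $\alpha=1/2$\\
\hline
\end{tabular}
\end{center}
The condition on $\nu$ means that the distance travelled during one relaxation time is at most a fixed multiple of the interaction radius. Both lengths remain of order $\eps$, as in Ref.~\cite{Q}.

The exponents have a simple heuristic explanation. An oscillation of amplitude $\delta$ and wavelength $l$ can contribute $\delta^2/l$ to the mean of $E$. It is damped at the rate $\eps/l^2$, and the quadratic terms can feed it at the rate $\delta/l$. It therefore survives only if $l\gtrsim\eps/\delta$, so its contribution is at most $\delta^3/\eps$. The critical case is $\delta=\eps^{1/3}$, $l=\delta^2$.

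To reach this case we need waves which sustain one another, and an oscillation which encloses a nonzero area. Both are obtained from a resonance in which one frequency is a double characteristic.

\section{Hydrodynamic limit}\label{sec:limit}

This section proves the two positive results. The constant $\nu_0=\nu_0(d,K)$ is given by Prop.~\ref{prop:coer}.

\begin{theorem}[Macroscopic limit]\label{th:limit}
Let $d>0$ and $\nu\ge\nu_0$. Let $f^\eps$ be a sequence of solutions of Eq.~\eqref{eq:kin} such that, on an open set $\mathcal O\subset I\times\R^3$,
\[
\|f^\eps-f\|_{L^4(\mathcal O;L^2(\Hq))}=o(\eps^{1/3}).
\]
Assume that the largest eigenvalue of $Q_f$ is simple almost everywhere on the set where $\rho=\int f\,dq>0$. Then $f=\rho M_{\bar q}$ on $\mathcal O$, and Eq.~\eqref{eq:SOHQ} holds at almost every point where $\rho$ and $\bar q\otimes\bar q$ are differentiable.
\end{theorem}

The assumption on the eigenvalue is also made in Ref.~\cite{Q}. It is necessary for $f$ to have the form $\rho M_{\bar q}$.

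\begin{proposition}[H\"older criterion]\label{prop:holder}
Let $d,\nu>0$ and $1/2<\alpha\le1$. Suppose that a sequence of solutions is bounded in $C^\alpha(I\times\R^3;L^2(\Hq))$ and converges locally uniformly to $\rho M_{\bar q}$, with $\rho>0$ and $\rho,\bar q$ of class $C^1$. Then Eq.~\eqref{eq:SOHQ} holds.
\end{proposition}

\subsection{Scaling and expansion around an equilibrium}

Let $R=D/4=\nu d/4$. Replacing $\eps$ by $R\eps$ does not affect the statements. From now on the equation is $\eps\cT f=\cC(f,p)$, with kernel $K_{R\eps}$. The real function $k(\xi)=1-\hat K(R\xi)$ satisfies
\begin{equation}\label{eq:k}
c_K\min(R^2|\xi|^2,1)\le k(\xi)\le2,\qquad k(\xi)=k_0|\xi|^2+o(|\xi|^2)\quad(\xi\to0),
\end{equation}
where $c_K>0$ depends only on $K$, and $k_0>0$.

Let $\Pi$ and $P$ be the orthogonal projections on the span of the $\phi_j$ and on $\mathcal N=\operatorname{span}(1,\phi_1,\phi_2,\phi_3)$. We identify $U=(\sigma,\theta)\in\R\times\R^3$ with $\sigma+\theta\cdot\phi\in\mathcal N$, so that
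\begin{equation}\label{eq:equil}
e^{\delta\sigma}M_{\exp(\delta\theta/2)}=M\big(1+\delta U+\delta^2U^{(2)}+O(\delta^3)\big),
\end{equation}
with $U^{(2)}$ quadratic in $U$. We set $Q[g]=Q_{Mg}$ and $\Theta(Q)=\beta\|\phi_1\|^{-2}\sum_jQ_{0j}\phi_j$. Then $\Theta(Q[g])=\Pi g$.

\begin{lemma}[Structure of the nonlinear term]\label{lem:N}
Let $g\in L^2$, let $Q$ be a symmetric matrix, and let $p$ be a unit eigenvector for the largest eigenvalue of $Q_M+Q$. Set $W=Q[g]-Q$ and define $N$ by
\[
\cG:=M^{-1}\cC(M(1+g),p)=-\cA(g-\Theta(Q))+N .
\]
Then $\la N\ra=0$, $\|N\|_{-1}\le C|Q|(|Q|+\|g\|)$, and
\begin{align}
\la\cG,\psi_j^p\ra&=-\gamma\beta\,(e_jp)\cdot Wp,\label{eq:GCI}\\
\la N,\psi_j\ra&=\la\cG,\psi_j-\psi_j^p\ra-\gamma\beta\big((e_jp)\cdot Wp-W_{0j}\big),\label{eq:Npsi}\\
|\la N,\psi\ra|&\le C|Q|\big(\|(1-P)g\|+|W|+\|N\|_{-1}\big).\label{eq:Nbound}
\end{align}
\end{lemma}

\begin{proof}
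With $V=\log(M_p/M)$ we have
\begin{equation}\label{eq:N}
N=\cA(V-\Theta(Q))-M^{-1}\nabla_q\cdot(Mg\nabla_qV).
\end{equation}
For small $Q$ the function $V$ depends smoothly on $Q$. Its linear part is a multiple of $\sum Q_{0j}\phi_j$, by first order perturbation of the eigenvector. Taking $Q_M+Q=Q_{M_p}$ shows that this linear part is $\Theta(Q)$. Hence $V$ and $\psi-\psi^p$ are $O(|Q|)$ in $C^2$, and $V-\Theta(Q)$ is $O(|Q|^2)$. These bounds hold for all $Q$, since $\Hq$ is compact. The first two claims follow.

Integrating by parts and using $\cA\psi_j=\gamma\phi_j$ gives
\[
\la\cG,\psi_j^p\ra=-\gamma\beta\,(e_jp)\cdot(Q_M+Q[g])p .
\]
Since $(Q_M+Q)p$ is parallel to $p$, this is Eq.~\eqref{eq:GCI}. Also $\la\cA(g-\Theta(Q)),\psi_j\ra=\gamma\beta W_{0j}$, which gives Eq.~\eqref{eq:Npsi}. Eq.~\eqref{eq:Nbound} follows from $\cG=-\cA(1-P)g-\cA\Theta(W)+N$.
\end{proof}

For $f=M(1+g)$ the kinetic equation becomes $L_\eps g=N$, with $Q=K_{R\eps}*Q[g]$. Here $L_\eps$ is the space-time Fourier multiplier with symbol $L(\eps\kappa)$, where
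\[
L(\kappa)=B+\cA(1-\Pi)+k(\xi)\cA\Pi,\qquad \kappa=(\tau,\xi)\in\R^4,\quad B=i(\tau+v\cdot\xi).
\]
Its macroscopic part is described by the symmetric bilinear forms
\begin{align*}
(U,U')&=\tfrac d{c_1}\sigma\sigma'+\theta\cdot\theta',\\
J(\xi,\Omega)[U,U']&=(\Omega\cdot\xi)(d\,\sigma\sigma'+c_2\theta\cdot\theta')+d\,(\Omega\times\xi)\cdot(\sigma\theta'+\sigma'\theta)\\
&\quad+c_4\big((\theta\cdot\Omega)(\theta'\cdot\xi)+(\theta\cdot\xi)(\theta'\cdot\Omega)\big),\\
S(\kappa)[U,U']&=\tau\,(U,U')+J(\xi,e_1)[U,U'].
\end{align*}
Indeed, with $U^\sharp=\frac d{c_1}\sigma+\theta\cdot\psi$, the linearisation of Eq.~\eqref{eq:formal} gives, for real $U'$,
\begin{equation}\label{eq:S}
\la BU,U'^\sharp\ra=iS(\kappa)[U,U'].
\end{equation}

\subsection{Coercivity of the linearised operator}

\begin{proposition}\label{prop:coer}
There is $\nu_0=\nu_0(d,K)$ such that, for $\nu\ge\nu_0$, the following holds with a constant $C$. If $\kappa\in\R^4$, $g\in H^1$, $F=L(\kappa)g$, $U=Pg$ and $u=g-U$, then
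\begin{equation}\label{eq:coer}
C^{-1}\big(\|u\|_1^2+\min(|\kappa|^2,1)|U|^2\big)\le\re\la F,U^\sharp\ra+C\|F\|_{-1}^2 .
\end{equation}
In particular $L(\kappa):H^1\to H^{-1}$ is invertible for $\kappa\ne0$.
\end{proposition}

\begin{proof}
Write $U=\sigma+a$ with $a=\Pi g$, so that $F=Bg+\cA(u+ka)$. Let $\cD$ be the bracket in Eq.~\eqref{eq:coer}. The constants in this proof do not depend on $R$. By Eq.~\eqref{eq:S} and the symmetry of $S$,
\begin{equation}\label{eq:X}
\re\la F,U^\sharp\ra=\gamma k\|a\|^2+\re\la Bu,U^\sharp\ra .
\end{equation}
This quantity is at least $-C\cD$ if $|\kappa|\le1$, and at least $-C\|F\|_{-1}\cD^{1/2}$ otherwise. So Eq.~\eqref{eq:coer} holds wherever $\cD\le C\|F\|_{-1}^2$.

The functions $1,v_1,v_2,v_3$ are linearly independent. Testing the equation against $B1/|\kappa|$ therefore gives
\begin{equation}\label{eq:sigma}
|\kappa||\sigma|\le C\big(\|F\|_{-1}+(1+|\kappa|)\|u\|+(k+|\kappa|)\|a\|\big).
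\end{equation}

\paragraph{The region $|\tau|\ge C_1|\xi|$.}
Equip $H^{-1}$ with the inner product defined by $\cA^{-1}$ on functions of zero mean and by the identity on constants. The product of $\cA(u+ka)$ with $g$ is $\|u\|^2+k\|a\|^2$, which is real. Taking imaginary parts gives $|\tau|\|g\|_{-1}\le C\|F\|_{-1}+C|\xi|\|g\|_{-1}$. For $C_1$ large we get $|\kappa|\|g\|_{-1}\le C\|F\|_{-1}$. The equation then yields $\|u+ka\|_1\le C\|F\|_{-1}$, and so $\cD\le C\|F\|_{-1}^2$.

\paragraph{The region $|\tau|\le C_1|\xi|$, $|\xi|\le\eta$.}
Split $u=u_++u_-$ into its even and odd parts under $q\mapsto q^*$. Test the equation against $U^\sharp+\frac d{c_1}u_++\varsigma u_-$, with $\varsigma>0$. The odd part of $v$ is $d\,\phi\times e_1$, hence $\la B1,u_-\ra=0$. Since $B$ is skew-adjoint, all terms containing $\sigma$ cancel in the real part. What remains is
\[
\gamma k\|a\|^2+\tfrac d{c_1}\|\nabla u_+\|^2+\varsigma\|\nabla u_-\|^2+\varsigma k\re\la\cA a,u_-\ra+O\big(|\xi|\,\|u\|(\|a\|+\|u\|)\big).
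\]
Fix $\varsigma$ small. As $k\le2$, the first four terms control $k\|a\|^2+\|u\|_1^2$. If $R\ge1/\eta$, Eq.~\eqref{eq:k} gives $k\ge c_K\eta^{-2}|\xi|^2$, so the last term is absorbed for $\eta$ small. Thus
\[
C^{-1}(k\|a\|^2+\|u\|_1^2)\le\re\la F,U^\sharp\ra+C\|F\|_{-1}^2 .
\]
Together with Eq.~\eqref{eq:sigma}, this proves Eq.~\eqref{eq:coer}.

\paragraph{The region $|\xi|\ge\eta$.}
By the Riemann--Lebesgue lemma, $|1-k|$ is uniformly small here when $R$ is large. Then $\re\la F,g\ra\ge\frac12\|\nabla g\|^2$, while Eq.~\eqref{eq:sigma} gives $|\sigma|\le C(\|F\|_{-1}+\|\nabla g\|)$. Hence $\|g\|_1\le C\|F\|_{-1}$.

Finally, $L(\kappa)$ is Fredholm of index zero, and Eq.~\eqref{eq:coer} shows that it is injective for $\kappa\neq0$.
\end{proof}

\subsection{The macroscopic limit}

\begin{proof}[Proof of Th.~\ref{th:limit}]
Along a subsequence, $K_{R\eps}*Q_{f^\eps}\to Q_f$ almost everywhere in $\mathcal O$. Thus $p^\eps\otimes p^\eps\to\bar q\otimes\bar q$ almost everywhere on $\{\rho>0\}$, where $\bar q$ is the leading eigenvector of $Q_f$. Passing to the limit in the equation gives $\cC(f,\bar q)=0$, that is, $f=\rho M_{\bar q}$.

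\paragraph{Localisation.}
Let $\delta_\eps$ be the $L^4$ distance in the statement. Choose $h=h_\eps$ with
\begin{equation}\label{eq:h}
\delta_\eps/h\to0,\qquad \eps/h^2\to0,\qquad h^3/\eps\to0 .
\end{equation}
By Fubini's theorem, the function $z_*\mapsto h^{-8}\int_{|z-z_*|<3h}\|f^\eps-f\|^4dz$ tends to zero in $L^1_{\rm loc}(\mathcal O)$. Along a subsequence it tends to zero almost everywhere. Fix such a point $z_*$ at which $\rho>0$ and the limit is differentiable.

The kinetic equation and the SOHQ are invariant under translations, changes of frame and multiplication of the density by a constant. So we may assume $z_*=0$, $\rho(0)=1$ and $\bar q(0)=1$. Put $g=f^\eps/M-1$. Then
\begin{equation}\label{eq:blow}
h^{-1}g(hz)\longrightarrow M^{-1}z\cdot\nabla_zf(0)\qquad\text{in }L^4(\{|z|<3\};L^2).
\end{equation}

Write $[G]_m=(h^{-4}\int|G|^mdz)^{1/m}$, using the $H^{-1}$ norm in $q$ for $N$ and the $L^2$ norm for $g$. Let $\tilde g$ be the restriction of $g$ to $\{|z|<3h\}$. The densities are bounded and $K$ has a second moment. Hence, on $\{|z|<2h\}$,
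\[
Q=K_{R\eps}*Q[\tilde g]+O(\eps^2/h^2),
\]
and on this ball $[g]_4+[Q]_4\le Ch$ and $[N]_2\le Ch^2$.

Let $\chi=\chi_0(z/h)$, with $\chi_0\ge0$ smooth, supported in $\{|z|<2\}$ and of integral one. Then
\begin{equation}\label{eq:loc}
L_\eps(\chi g)=\chi N+\eps g\,\cT\chi+\cA\Theta(Y),\qquad Y=\chi Q-K_{R\eps}*(\chi Q[g]).
\end{equation}
Up to a term $\chi\,O(\eps^2/h^2)$, the matrix $Y$ is the commutator of $\chi$ and $K_{R\eps}*$, applied to $Q[\tilde g]$. This commutator has norm $O(\eps/h)$ on $L^2$. Moreover $K_{R\eps}*\chi-\chi=O(\eps^2/h^2)$, because $K$ is even. Therefore
\begin{equation}\label{eq:Y}
[Y]_2+[\eps g\,\cT\chi]_2\le C\eps,\qquad h^{-4}\int Y\,dz=O(\eps^2/h^2)=o(\eps).
\end{equation}

\paragraph{The dissipation.}
Apply Eq.~\eqref{eq:coer} to the Fourier transform of $\chi g$ at the frequency $\eps\kappa$. This transform belongs to $H^1$ for almost every $\kappa$, by ellipticity of $\cA$. Let $\cD$ be the integral of the bracket in Eq.~\eqref{eq:coer}, normalised like $[\,\cdot\,]_2^2$. It is finite, since the right-hand side is integrable.

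Since $\chi W=(1-K_{R\eps}*)(\chi Q[g])-Y$, we have
\[
[\chi(1-P)g]_2+[\chi W]_2\le C(\cD^{1/2}+\eps).
\]
Eq.~\eqref{eq:Nbound} and H\"older's inequality now give
\begin{equation}\label{eq:43}
[\chi\la N,\psi\ra]_{4/3}\le Ch(\cD^{1/2}+h^2).
\end{equation}
We use Plancherel's theorem on the right-hand side of Eq.~\eqref{eq:coer}. With $\la N\ra=0$, $[\chi g]_4\le Ch$ and Eqs.~\eqref{eq:Y}--\eqref{eq:43}, we obtain
\[
\cD\le C\big(h^2(\cD^{1/2}+h^2)+\eps h\big),\qquad\text{hence}\qquad\cD\le C(h^4+\eps h).
\]

\paragraph{End of the proof.}
Pair Eq.~\eqref{eq:loc} with $\psi$ and integrate in $z$. The left-hand side gives zero. By Eqs.~\eqref{eq:Y}--\eqref{eq:43},
\[
\Big|h^{-4}\int\la g\,\cT\chi,\psi\ra\,dz\Big|\le C\Big(\frac{h^3}\eps+\sqrt{\frac{h^3}\eps}\Big)+o(1)\longrightarrow0 .
\]
By Eqs.~\eqref{eq:blow} and \eqref{eq:formal}, the left-hand side tends to $|E(0)|$. Pairing with $1$ in place of $\psi$ gives $E_0(0)=0$.
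\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:holder}]
Mass conservation passes to the limit directly. Let $\chi$ be a test function. Near its support and for small $\eps$, $p^\eps\otimes p^\eps$ is a smooth function of $K_{R\eps}*Q_{f^\eps}$, so it is bounded in $C^\alpha$. Hence $f^\eps$ and $\chi\psi^{p^\eps}$ converge in $H^{1/2}_{\rm loc}(I\times\R^3;L^2)$. After a mollification, the second function can be used to test the equation. Eq.~\eqref{eq:GCI} gives
\[
\iint\cT f^\eps\,\chi\psi_j^{p^\eps}dq\,dz=-\frac{\gamma\beta}\eps\int(Q_{f^\eps}-K_{R\eps}*Q_{f^\eps}):G^\eps\,dz,\qquad G^\eps=\chi\,(e_jp^\eps)\otimes p^\eps .
\]
The left-hand side is a duality between $H^{-1/2}$ and $H^{1/2}$, and it tends to $\int\chi\rho E\cdot e_j\,dz$. As $K$ is even, the integral on the right equals
\[
\frac12\iiint K_{R\eps}(x-x')\big(Q_{f^\eps}(x)-Q_{f^\eps}(x')\big):\big(G^\eps(x)-G^\eps(x')\big)\,dx\,dx'dt=O(\eps^{2\alpha})=o(\eps).\qedhere
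\]
\end{proof}

\section{Optimality of the rate}\label{sec:opt}

We use the constants
\begin{equation}\label{eq:r}
c=c_2+c_4,\quad\zeta=c_2+2c_4-c_1,\quad r=\frac{c_4\zeta}{2(c_1d-c_4^2)+c_4\zeta},\quad\varkappa=\frac{2c_1d}{2(c_1d-c_4^2)+c_4\zeta}.
\end{equation}
By Prop.~\ref{prop:const}, these four numbers and $c_4$ are positive for every $d>0$.

\begin{theorem}[Failure at the critical rate]\label{th:opt}
Let $d>0$ and $\nu\ge\nu_0$, and set
\[
\rho=1,\qquad\bar q(t,x)=\exp\Big(\frac{c_4t+\sqrt r\,x_2}2\,e_1\Big).
\]
Along a sequence $\eps\to0$ there are positive $C^2$ solutions $f^\eps$ of Eq.~\eqref{eq:kin} on $\R\times\R^3\times\Hq$, bounded in $C^{1/2}$, such that
\[
|f^\eps(z,q)-M_{\bar q(z)}(q)|\le C\eps^{1/3}(1+|z|).
\]
The largest eigenvalue of $K_\eps*Q_{f^\eps}$ is simple everywhere, with a uniform gap. The limit does not solve the SOHQ: it has $E=c_4(e_1+\sqrt r\,e_2)\ne0$.
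\end{theorem}

The value of $E$ is a case of the following formula, which is immediate from its definition. For $b\in\R^3$, let $\bar q_b=\exp(\frac12(b_1t+b_2x_2+b_3x_3)e_1)$. The pair $(1,\bar q_b)$ has
\begin{equation}\label{eq:Eb}
E=E^b:=(b_1,c_4b_2,c_4b_3).
\end{equation}
We first select resonant waves and solve the equations for their profiles. We then perturb the result into an exact kinetic solution.

\subsection{A resonance containing a double characteristic}

Insert $\rho=e^{\delta\sigma}$ and $\bar q=\exp(\delta\theta/2)$ in $(E_0,E)$. We have $\Omega=e_1+\delta\theta\times e_1+O(\delta^2)$ and $2(\pa\bar q)\bar q^*=\delta\pa\theta+\frac12\delta^2\theta\times\pa\theta+O(\delta^3)$. If $U$ is a function of phases $\varphi_k=\kappa_k\cdot z$, it follows that
\begin{equation}\label{eq:expand}
((E_0,E),U')=\delta\sum_kS(\kappa_k)[\pa_{\varphi_k}U,U']+\delta^2\sum_k\cB(\kappa_k;U,\pa_{\varphi_k}U)[U']+O(\delta^3),
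\end{equation}
where
\[
\cB(\kappa;U,\tilde U)[U']=\tfrac12S(\kappa)[(0,\theta\times\tilde\theta),U']+J(\xi,\theta\times e_1)[\tilde U,U'].
\]
Given $\kappa_1+\kappa_2+\kappa_3=0$ and vectors $U_0,\dots,U_3$, put
\begin{gather*}
\cB_{kl}=\cB(\kappa_l;U_k,U_l)+\cB(\kappa_k;U_l,U_k),\\
\Gamma_0=\cB_{23}[U_0],\qquad\Gamma_1=\cB_{23}[U_1],\qquad\Gamma_2=\cB_{13}[U_2],\qquad\Gamma_3=\cB_{12}[U_3].
\end{gather*}

\begin{proposition}\label{prop:triad}
There are independent $\kappa_1,\kappa_2\in\R^4$, a vector $\kappa'\in\R^4$ and real vectors $U_0,\dots,U_3$ with the following properties, where $\kappa_3=-\kappa_1-\kappa_2$.
\begin{itemize}
\item[i)] $\det S(n_1\kappa_1+n_2\kappa_2)$ is a nonzero multiple of $n_1n_2^2(n_1-n_2)$. The kernels of $S(\kappa_1)$, $S(\kappa_2)$, $S(\kappa_3)$ have the bases $\{U_0,U_1\}$, $\{U_2\}$, $\{U_3\}$. The $e_3$ component of $\xi_1$ is zero, $U_0=(c_4/d,\sqrt r\,e_3)$ and $U_1=(0,e_1+\sqrt r\,e_2)$.
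\item[ii)] $\Gamma_1,\Gamma_2,\Gamma_3>0$ and $\Gamma_0\ne0$. Moreover $\cB(\kappa_k;U_k,U_k)[U_k]=0$ for $k=1,2$.
\item[iii)] $\cB(\kappa_1;U_0,U_1)-\cB(\kappa_1;U_1,U_0)$ is a positive multiple of $(U_1,\cdot\,)$.
\item[iv)] $S(\kappa')[U_0,U_0]=(U_0,U_0)$ and $S(\kappa')[U_0,U_1]=S(\kappa')[U_1,U_1]=S(\kappa')[U_2,U_2]=0$.
\end{itemize}
\end{proposition}

\begin{proof}
For $y\perp e_1$ let $y^\perp=e_1\times y$. Write $\kappa=(-c_4m-c_2\ell,\ \ell e_1+y)$ and $\theta=ae_1+\vartheta$, with $\vartheta\perp e_1$. Then
\begin{align*}
S(\kappa)[U,U']={}&\tfrac d{c_1}\big((c_1-c_2)\ell-c_4m\big)\sigma\sigma'+d\,y^\perp\cdot(\sigma\vartheta'+\sigma'\vartheta)\\
&+c_4\big((2\ell-m)aa'+y\cdot(a\vartheta'+a'\vartheta)-m\,\vartheta\cdot\vartheta'\big).
\end{align*}
This form splits into two blocks of size two. Their determinants are nonzero constant multiples of
\[
\Delta_T=|y|^2+2\ell m-m^2,\qquad\Delta_A=|y|^2-rm^2+(\varkappa-1)\Delta_T .
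\]
For $m=1$, the null vectors on $\{\Delta_T=0\}$ and $\{\Delta_A=0\}$ are, respectively,
\[
T_y=(0,e_1+y),\qquad A_y=(c_4/d,\,y^\perp).
\]
Denote by $\kappa(y)$ the frequency with $m=1$ and $\ell=(1-|y|^2)/2$. It satisfies $\Delta_T=0$, and it is a double characteristic exactly when $|y|^2=r$. The formula for $J$ gives $\cB(\kappa(y);T_y,T_y)[T_y]=0$.

\paragraph{The resonance.}
Take $\kappa_k=m_k\kappa(y_k)$ for $k=1,2$, with $m_1+m_2=1$. Put $y_3=m_1y_1+m_2y_2$ and
\[
U_0=A_{y_1},\qquad U_1=T_{y_1},\qquad U_2=T_{y_2},\qquad U_3=A_{y_3}.
\]
At $\kappa_1+\kappa_2$ we have $\Delta_T=-m_1m_2|y_1-y_2|^2$ and
\[
\Delta_A=m_1|y_1|^2+m_2|y_2|^2-r-\varkappa m_1m_2|y_1-y_2|^2 .
\]
We impose
\begin{equation}\label{eq:res}
y_1=\sqrt r\,e_2,\qquad|y_2|^2=r+\varkappa m_1|y_1-y_2|^2,\qquad0<m_1<1,\qquad y_2\ne y_1 .
\end{equation}
On the plane of the vectors $n_1\kappa_1+n_2\kappa_2$, the form $\Delta_T$ is then a nonzero multiple of $n_1n_2$. The form $\Delta_A$ vanishes at $n=(1,0)$ and $(1,1)$, but not at $(0,1)$. This gives i).

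\paragraph{The interaction coefficients.}
Set
\[
\omega=y_1\cdot y_2,\quad\chi=y_1^\perp\cdot y_2,\quad h_k=y_k\cdot y_3,\quad\ell_k=\tfrac12(1-|y_k|^2),\quad\ell=m_1\ell_1+m_2\ell_2 .
\]
For $\{k,l\}=\{1,3\}$, the relation $S(\kappa_k)U_k=0$ gives
\[
\Gamma_k=S(\kappa_2)[(0,\theta_l\times\theta_2),U_k]+J(\xi_2,\theta_l\times e_1)[U_2,U_k]+J(\xi_l,\theta_2\times e_1)[U_l,U_k].
\]
Here $\theta_k\times e_1=-y_k^\perp$ for $k=1,2$, and
\[
\theta_3\times e_1=y_3,\qquad\theta_3\times\theta_2=y_3-h_2e_1,\qquad\theta_1\times\theta_2=(y_2-y_1)^\perp+\chi e_1 .
\]
The three terms of $\Gamma_1$ are
\begin{gather*}
c_4m_2\big(h_2(1+|y_2|^2-\omega)-h_1\big),\\
c_2m_2h_2(1+\omega)+c_4m_2\big(h_2(\ell_2+\omega)+h_1(1-\ell_2)\big),\\
c_2m_1m_2\chi^2+c_4\big(\ell\omega-h_2+h_2(\ell+h_1)\big).
\end{gather*}
The first two terms of $\Gamma_3$ are
\[
c_4m_1m_2(|y_1-y_2|^2+\chi^2),\qquad-m_1m_2\big(c\chi^2+c_4(1-\ell_2)(|y_1|^2-\omega)\big),
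\]
and the third is the second with the indices $1,2$ exchanged.

We substitute $h_1=m_1|y_1|^2+m_2\omega$, $h_2=m_1\omega+m_2|y_2|^2$ and $\chi^2=|y_1|^2|y_2|^2-\omega^2$. This gives $\Gamma_1$ and $\Gamma_3$, and $\Gamma_2$ follows by exchanging the indices:
\begin{equation}\label{eq:Gamma}
\begin{aligned}
\Gamma_1&=c\,m_2h_2(1+\omega)+m_1m_2\big(c\chi^2-\tfrac{c_4}2(1+\omega)|y_1-y_2|^2\big),\\
\Gamma_2&=c\,m_1h_1(1+\omega)+m_1m_2\big(c\chi^2-\tfrac{c_4}2(1+\omega)|y_1-y_2|^2\big),\\
\Gamma_3&=m_1m_2\big(\tfrac{c_4}2(1+\omega)|y_1-y_2|^2-2c\chi^2\big).
\end{aligned}
\end{equation}

\paragraph{Proof of point iii).}
The formula for $\Gamma_1$ does not use Eq.~\eqref{eq:res}. Take $m_1=0$, $y_2=y$ and $y_1$ arbitrary. The vectors $T_{y_1}$ span $\{0\}\times\R^3$, so on this space
\begin{equation}\label{eq:drift}
\cB(\kappa(y);A_y,T_y)-\cB(\kappa(y);T_y,A_y)=c|y|^2\,(T_y,\cdot\,).
\end{equation}
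On $U'=(1,0)$ every term is a product of $y^\perp$ with a vector in the span of $e_1,y$, and vanishes. So Eq.~\eqref{eq:drift} holds on all of $\mathcal N$, which gives iii).

\paragraph{Proof of point ii).}
Let $y_2$ tend from outside to a point of the circle $|y|^2=r$ with $0<\omega<r$. Define $m_1$ by Eq.~\eqref{eq:res}, so that $m_1\to0^+$. By Eq.~\eqref{eq:drift}, $\Gamma_1\to cr(1+\omega)>0$ and $\Gamma_0\to cr\chi\ne0$. By Eq.~\eqref{eq:Gamma},
\begin{align*}
\Gamma_3/m_1&\to g_3(\omega)=(r-\omega)\big(c_4(1+\omega)-2c(r+\omega)\big),\\
\Gamma_2/m_1&\to g_2(\omega)=\tfrac12(1+\omega)\big((2c+c_4)\omega-c_4r\big)-\tfrac12g_3(\omega).
\end{align*}
Let $\omega_0=c_4r/(2c+c_4)$. The inequality $g_3(\omega_0)>0$ reads
\[
r(4c^2+4cc_4-c_4^2)<c_4(2c+c_4).
\]
After inserting the value of $r$, this is Eq.~\eqref{eq:ineq}. At the first zero of $g_3$ in $(\omega_0,r]$ we have $g_2>0$. Slightly to its left, both functions are positive. We fix such an $\omega$, and then take $m_1$ small enough. This proves ii), with $\chi\neq0$.

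\paragraph{Proof of point iv).}
Rotate $y_1$ and $y_2$ about $y_3$, keeping $m_1,m_2$ fixed. The sum $\kappa_1+\kappa_2$ does not change. Let $\kappa'$ be the derivative of $\kappa_1$ with respect to the angle, so that $-\kappa'$ is that of $\kappa_2$. Differentiating $S(\kappa(y_k))T_{y_k}=0$ and pairing with the null vectors gives the three zero entries.

Next, $S(\kappa(y))[A_y,A_y]$ is a positive constant multiple of $|y|^2-r$. The derivative of $|y_1|^2$ is $2m_2\chi\ne0$. So $S(\kappa')[U_0,U_0]\ne0$, and we normalise $\kappa'$.
\end{proof}

\subsection{The profile equations}

Hats now denote Fourier coefficients of $2\pi$-periodic functions.

\begin{lemma}\label{lem:profile}
Let $\nu_k,G_k>0$ for $k=1,2,3$, and let $\mu\in\R$. The unknowns are real periodic functions $a_1,a_2,a_3$ of zero mean and real numbers $s_1,s_2$. With $s_3=-s_1-s_2$, $\Sigma_1=\Sigma_2=0$ and $\Sigma_3=\mu a_3a_3'$, consider
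\begin{gather}
(\nu_kj^2+ijs_k)\hat a_k(j)+\hat\Sigma_k(j)=ijG_k\,\overline{\hat a_{k'}(j)\hat a_{k''}(j)},\qquad j\ne0,\quad\{k,k',k''\}=\{1,2,3\},\label{eq:profile}\\
\re\hat a_1(1)=\re\hat a_2(1)=0 .\label{eq:phase}
\end{gather}
There is a smooth solution with $s_1=s_2=0$, $a_1=B_1\sin\varphi$, $a_2=B_2\sin\varphi$ and $a_3$ odd with first sine coefficient $B_3$, where $B_1,B_2,B_3>0$. The system linearised at this solution has only the zero solution.
\end{lemma}

\begin{proof}
We use the following positivity property. Suppose that $-\nu_3a''+(ha)'=F\sin\varphi$ on $(0,\pi)$, with $h$ smooth, $F$ constant and $a(0)=a(\pi)=0$. Then $a$ has the strict sign of $F$, and vanishes if $F=0$. To see this, write $a=\Upsilon\tilde a$ with $\Upsilon=\exp\int h/\nu_3$, which gives $-\nu_3(\Upsilon\tilde a')'=F\sin\varphi$.

\paragraph{Existence.}
For functions of the stated form, the system reduces to
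\[
2\nu_1B_1=G_1B_2B_3,\qquad2\nu_2B_2=G_2B_1B_3,\qquad-\nu_3a_3''+\mu a_3a_3'=F\sin\varphi,
\]
where $F=G_3B_1B_2/2$. It suffices to find $F>0$ and an odd solution of the last equation with $B_3=2(\nu_1\nu_2/(G_1G_2))^{1/2}$. This is clear for $\mu=0$. The change $\varphi\mapsto\pi-\varphi$ reduces the case $\mu<0$ to $\mu>0$.

For $\mu>0$ we use the Cole--Hopf transform. Take $a_3=-(2\nu_3/\mu)\Psi'/\Psi$, where $\Psi>0$ is the periodic ground state of $-\pa_\varphi^2-\mu F\cos\varphi/(2\nu_3^2)$. This is an odd solution. It depends continuously on $F$, vanishes for $F=0$, and is positive on $(0,\pi)$ for $F>0$.

Integrating the equation once gives $\nu_3a_3'=\frac\mu2a_3^2+F\cos\varphi-C_F$, where $C_F\ge0$ is the mean of $\frac\mu2a_3^2$. Suppose that $a_3^2\le F/(2\mu)$ at a point of $[2\pi/3,5\pi/6]$. From there on $\nu_3a_3'\le-F/4$, so for large $F$ the function $a_3$ would vanish before $\pi$. This is impossible. Hence $B_3\to\infty$ as $F\to\infty$, and the required value is attained.

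\paragraph{Non-degeneracy.}
Dots denote the linearised unknowns. Since $a_3>0$ and $|\sin j\varphi|<j\sin\varphi$ on $(0,\pi)$, we have $G_1G_2|\hat a_3(j)|^2<\nu_1\nu_2j^2$ for $j\ge2$. The first two equations then show that these harmonics of $\dot a_1,\dot a_2$ vanish. By Eq.~\eqref{eq:phase}, $\dot a_k=\dot B_k\sin\varphi$ for $k=1,2$.

Let $\dot B_3\sin\varphi+\dot C\cos\varphi$ be the first harmonic of $\dot a_3$. The first two equations at $j=1$ give
\[
\dot B_3=0,\qquad\dot B_1/B_1=\dot B_2/B_2,\qquad\dot s_k=-\nu_k\dot C/B_3\quad(k=1,2).
\]
In particular $\dot s_3$ has the sign of $\dot C$. The third equation is
\[
-\nu_3\dot a_3''+\mu(a_3\dot a_3)'+\dot s_3a_3'=\dot F\sin\varphi .
\]
Apply the positivity property to its odd part. As $\dot B_3=0$, both $\dot F$ and the odd part of $\dot a_3$ vanish. Hence $\dot B_1=\dot B_2=0$.

The even part integrates to $\nu_3\dot a_3'=a_3(\dot s_3+\mu\dot a_3)$. The function $\dot s_3+\mu\dot a_3$ solves a linear homogeneous first order equation, so it has the sign of its mean $\dot s_3$. Thus $\dot C=-\frac2\pi\int_0^\pi\dot a_3'\sin\varphi\,d\varphi$ has the sign of $-\dot s_3$. It follows that $\dot s_3=\dot C=0$, and then $\dot a_3=0$ and $\dot s_1=\dot s_2=0$.
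\end{proof}

\subsection{Construction of the kinetic solutions}

\begin{proof}[Proof of Th.~\ref{th:opt}]
Let $\eps=\delta^3$. For parameters $s\in\R^2$ and $\lambda\in\R$, set
\[
\kappa_1^\delta=\kappa_1+\delta\big((s_1,0)+\lambda\kappa'\big),\qquad\kappa_2^\delta=\kappa_2+\delta\big((s_2,0)-\lambda\kappa'\big).
\]
We look for a solution of the form
\begin{equation}\label{eq:ansatz}
f(z,q)=\big(M(1+g)\big)\big(\varphi,\,q\,\bar q_b(z)^*\big),\qquad\varphi=\delta^{-2}(\kappa_1^\delta\cdot z,\kappa_2^\delta\cdot z)\in\mathbb T^2,
\end{equation}
with $g=\delta U+\delta^2u$. The pair $Z=(U,u)$ belongs to the real Hilbert space $\mathcal X$ defined by $U\in H^9(\mathbb T^2;\mathcal N)$ with zero mean and $u\in H^8(\mathbb T^2;H^1)$. We do not impose $Pu=0$.

The unknowns are $(Z,s,b)$, and they range over a bounded set. The number $\lambda$ is fixed before $\delta\to0$. Below, $H^m$ refers to the variable $\varphi$, with values in $H^{-1}(\Hq)$ or in a finite-dimensional space.

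\paragraph{Step 1: the source term.}
Right multiplication by $\bar q_b$ is an isometry of $\Hq$ which preserves $v$. Hence the equation for $g$ does not contain $z$ explicitly. In the rotating frame, the averaged tensor is
\[
Q_M+Q,\qquad Q=K_{R\eps}*Q[g]+Y,
\]
where $Y$ comes from conjugating, inside the convolution, by the relative rotation of the two frames. The angle of this rotation is linear in $x-x'$. Its effect is $O(\eps\delta)$ on $Q[g]$, and $O(\eps^2)$ on $Q_M$ because $K$ is even. Thus $Y=O(\delta^4)$ in $H^8$.

Let $X$ be the generator of $q\mapsto q\exp(te_1)$. The kinetic equation is equivalent to
\begin{gather}
L\big(\delta(n_1\kappa_1^\delta+n_2\kappa_2^\delta)\big)\hat g(n)=\delta^2\hat H(n),\qquad n\in\mathbb Z^2,\label{eq:modes}\\
\delta^2H=N+\cA\Theta(Y)+\tfrac12\delta^3(b_1+b_2v_2+b_3v_3)M^{-1}X\big(M(1+g)\big).\nonumber
\end{gather}
Since $Xv=0$, we have $\la H\ra=0$.

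By Eq.~\eqref{eq:k}, the multiplier $k$ at the mode $n$ is at most $C\min(\delta^2|n|^2,1)$. So $(1-K_{R\eps}*)g$ and $W$ are $O(\delta^2)$ in $H^8$ and $O(\delta^3)$ in $H^7$. Eq.~\eqref{eq:N} then gives $N=\delta^2H_1+O(\delta^3)$ in $H^8$, with $H_1$ a quadratic function of $U$. Applying this to the equilibria \eqref{eq:equil} identifies
\[
H_1=\cA(1-P)U^{(2)},\qquad\text{so that}\qquad\la H_1,\psi\ra=0 .
\]

Let $\psi'(\theta)$ be the derivative of $\psi^{\exp(\delta\theta/2)}$ at $\delta=0$. Define $H_2$, with values in the span of the $\phi_j$, by
\begin{equation}\label{eq:H2}
\la H_2,\psi\ra=-\la H_1-\cA(1-P)u,\psi'(\theta)\ra-E^b .
\end{equation}
We have $\cG=\delta^2(H_1-\cA(1-P)u)+O(\delta^3)$ in $H^7$. Using Eq.~\eqref{eq:Npsi} for $N$, and Eqs.~\eqref{eq:formal} and \eqref{eq:Eb} for the term containing $X$, we obtain
\begin{equation}\label{eq:H}
H=H_1+\delta H_2+H_3,\qquad\|H_3\|_{H^8}+\delta^{-1}\|\la H_3,\psi\ra\|_{H^7}=O(\delta).
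\end{equation}
The polynomial map $(Z,b)\mapsto(H_1,H_2)$ is bounded into $H^9\times H^8$, with values in a finite-dimensional space of functions of $q$. This map and its derivative are therefore compact into $H^8\times H^7$.

\paragraph{Step 2: the linear problem.}
Given $H$ with $\la H\ra=0$, define $(U,u)=\cI_{\lambda,\delta}(s)H$ as follows. For $n\ne0$, solve Eq.~\eqref{eq:modes}. Put $\delta\hat U(n)=P\hat g(n)$ if $|n|\le1/\delta$ and $\hat U(n)=0$ otherwise, and let $\delta^2\hat u=\hat g-\delta\hat U$. For $n=0$, put $\hat u(0)=\cA^{-1}(\hat H(0)-\la\hat H(0),\psi\ra\cdot\phi)$. This solves Eq.~\eqref{eq:modes} at $n=0$ exactly when $\la\hat H(0),\psi\ra=0$.

When $\delta(1+|\lambda|)$ is small, $|n_1\kappa_1^\delta+n_2\kappa_2^\delta|$ is comparable to $|n|$. Prop.~\ref{prop:coer} and Young's inequality then give, for $n\neq0$,
\begin{equation}\label{eq:inverse}
|n||\hat U(n)|+\|\hat u(n)\|_1\le C\Big(\|\hat H(n)\|_{-1}+\frac{|\la\hat H(n),\psi\ra|}{\delta|n|}\Big),
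\end{equation}
with $C$ independent of $\lambda$ and $\delta$. In particular $H_3$ contributes $O(\delta)$ in $\mathcal X$.

Fix $n\ne0$ and take the source $H_1+\delta H_2$. Write $n_1\kappa_1^\delta+n_2\kappa_2^\delta=\kappa+\delta\dot\kappa$, and let $B$ correspond to $\kappa=(\tau,\xi)$. By Eq.~\eqref{eq:inverse}, the coefficients $\hat U,\hat u$ stay bounded as $\delta\to0$. By the equation, they have strong limit points. Each of these satisfies $P\hat u=0$ and
\begin{gather}
B\hat U+\cA\hat u=\hat H_1,\label{eq:L1}\\
iS(\dot\kappa)[\hat U,U']+\la B\hat u+k_0|\xi|^2\cA\Pi\hat U-\hat H_2,U'^\sharp\ra=0\qquad\text{for all real }U'\in\ker S(\kappa).\label{eq:L2}
\end{gather}
To get Eq.~\eqref{eq:L2}, pair Eq.~\eqref{eq:modes} with $\delta^{-3}U'^\sharp$. The singular terms vanish by Eq.~\eqref{eq:S} and because $\cA\psi=\gamma\phi$.

Eq.~\eqref{eq:L1} says that $\hat U\in\ker S(\kappa)$ and $\hat u=\cA^{-1}(\hat H_1-B\hat U)$. After substitution, the form acting on $\hat U$ in Eq.~\eqref{eq:L2} is $iS(\dot\kappa)+\mathcal V(\kappa)$, where
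\[
\mathcal V(\kappa)[U,U']=\la-B\cA^{-1}BU+k_0|\xi|^2\cA\Pi U,U'^\sharp\ra .
\]
The form $\mathcal V$ is real, and homogeneous of degree two in $\kappa$. It is positive on $\ker S(\kappa)$: apply Eq.~\eqref{eq:coer} at the frequency $\delta\kappa$ to $U-\delta\cA^{-1}BU$, divide by $\delta^2$, and let $\delta\to0$.

At $\kappa_1$, the form $\mathcal V$ is diagonal in the basis $U_0,U_1$. Indeed, the isometry $q\mapsto e_3qe_3^*$ preserves $M$ and $v\cdot\xi_1$. Under it $U_0,U_0^\sharp$ are even and $U_1,U_1^\sharp$ are odd.

Set $\kappa_0=\kappa_1$. By Prop.~\ref{prop:triad} iv), at the frequency $j\kappa_k$ the whole form is diagonal, with entry
\begin{equation}\label{eq:diag}
(\nu_kj^2+ijs_k)(U_k,U_k),\qquad\nu_k>0,\quad s_0=s_1+\lambda,\quad s_3=-s_1-s_2 .
\end{equation}
The limit point is therefore unique. Denote the resulting operator on $(H_1,H_2)$ by $\cI_\lambda(s)$. As $|\lambda|\to\infty$ it converges on each mode to an operator $\cI_\infty(s)$, for which the component along $U_0$ is zero.

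Both convergences are uniform for bounded $s$. By Eq.~\eqref{eq:inverse}, all these operators are uniformly bounded from $H^8\times H^7$ to $\mathcal X$. Hence both convergences are uniform on compact sets of sources.

\paragraph{Step 3: the limit problem.}
Define a map from $\mathcal X\times\R^2\times\R^3$ to itself, on bounded sets and for small $\delta$, by
\[
\cF_{\lambda,\delta}(Z,s,b)=\Big(Z-\cI_{\lambda,\delta}(s)H,\ \re(\hat U(1,0),U_1),\ \re(\hat U(0,1),U_2),\ \delta^{-1}\la\hat H(0),\psi\ra\Big).
\]
Its zeros give exact solutions of the kinetic equation. Define $\cF_\lambda$ in the same way, for $\lambda$ finite or infinite, using $\cI_\lambda(s)(H_1,H_2)$ and $\la\hat H_2(0),\psi\ra$. Steps 1 and 2 show that, uniformly on bounded sets,
\begin{equation}\label{eq:conv}
\cF_{\lambda,\delta}\to\cF_\lambda\quad(\delta\to0),\qquad\cF_\lambda\to\cF_\infty\quad(|\lambda|\to\infty).
\end{equation}

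We now describe the zeros of $\cF_\lambda$. Put $\varphi_3=-\varphi_1-\varphi_2$ and $\cT_0=\sum_{k=1,2}(\tau_k+v\cdot\xi_k)\pa_{\varphi_k}$. By Eq.~\eqref{eq:L1} and Prop.~\ref{prop:triad} i),
\begin{gather}
U=a_0(\varphi_1)U_0+a_1(\varphi_1)U_1+a_2(\varphi_2)U_2+a_3(\varphi_3)U_3,\label{eq:U}\\
u=(1-P)U^{(2)}-\cA^{-1}\cT_0U .\nonumber
\end{gather}
By Eq.~\eqref{eq:H2}, the quadratic terms in Eq.~\eqref{eq:L2} are the Fourier coefficients of
\[
\la\cT_0(1-P)U^{(2)},U'^\sharp\ra+\theta'\cdot\la\cT_0U,\psi'(\theta)\ra .
\]
The term $PU^{(2)}$ does not contribute, by Eq.~\eqref{eq:S} and because $U'\in\ker S(\kappa)$. Now expand Eq.~\eqref{eq:formal} to second order and compare with Eq.~\eqref{eq:expand}, whose linear term vanishes for \eqref{eq:U}. This gives
\begin{equation}\label{eq:quad}
\la\cT_0U^{(2)},U'^\sharp\ra+\theta'\cdot\la\cT_0U,\psi'(\theta)\ra=\sum_{k=1,2}\cB(\kappa_k;U,\pa_{\varphi_k}U)[U'].
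\end{equation}

A product of nonconstant harmonics of two different phases is a harmonic of one of the three phases only when their orders are equal. With Eq.~\eqref{eq:diag}, we therefore obtain Eq.~\eqref{eq:profile} for $k=0,1,2,3$, with the following data:
\begin{itemize}
\item $G_k=\Gamma_k/(U_k,U_k)$, and $\{k',k''\}=\{2,3\}$ for $k=0$;
\item $\Sigma_3=\mu a_3a_3'$ for some $\mu\in\R$, and $\Sigma_2=0$;
\item $\Sigma_0$ and $\Sigma_1$ are combinations of the products $a_la_{l'}'$ with $l,l'\in\{0,1\}$, and $\Sigma_1$ has no term $a_1a_1'$;
\item for $k=2,3$, the right-hand side has one more term of the same form, with $a_0$ in place of $a_1$.
\end{itemize}

The last component of $\cF_\lambda$ says that $-E^b$ is the mean of $\la\cT_0U,\psi'(\theta)\ra$. Take the mean of Eq.~\eqref{eq:quad}. Only the pair $a_0,a_1$ contributes, and Prop.~\ref{prop:triad} iii) gives
\begin{equation}\label{eq:area}
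E^b=-C_*\,\mathsf A\,(e_1+\sqrt r\,e_2),\qquad\mathsf A=\frac1{2\pi}\int_0^{2\pi}a_0a_1'\,d\varphi,\qquad C_*>0 .
\end{equation}

For $\lambda=\infty$, the equation with $k=0$ is replaced by $a_0=0$. We are left with exactly the system of Lem.~\ref{lem:profile}, and $u$, $b$ are determined by $U$. This gives a zero $\Xi_*$ of $\cF_\infty$. The map $\cF_\infty$ is $C^1$, since its dependence on $s$ is explicit in Eq.~\eqref{eq:diag}. Its derivative $\mathcal J$ at $\Xi_*$ is a compact perturbation of the identity. By Lem.~\ref{lem:profile} it is injective, hence invertible.

\paragraph{Step 4: exact solutions.}
Consider the map $\Xi\mapsto\Xi-\mathcal J^{-1}\cF_{\lambda,\delta}(\Xi)$ on the closed ball of centre $\Xi_*$ and small radius $\eta$. With $\cF_\infty$ in place of $\cF_{\lambda,\delta}$, its image would lie within $\eta/2$ of $\Xi_*$. By Eq.~\eqref{eq:conv}, it preserves the ball if $|\lambda|\ge\lambda_0(\eta)$ and $\delta\le\delta_0(\eta,\lambda)$.

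This map is weakly sequentially continuous. Indeed, weak convergence of the unknowns implies strong convergence of $Q$ in $H^7$. For given $Q$ and parameters, the source $H$ is affine in $g$. Finally, $L(\kappa)^{-1}$ is continuous in $\kappa\ne0$. The ball is weakly compact and metrisable, so the Schauder--Tychonoff theorem gives a zero $\Xi_\delta$ of $\cF_{\lambda,\delta}$.

By Eq.~\eqref{eq:conv} and the compactness in Step 1, a subsequence of $\Xi_\delta$ converges strongly, as $\delta\to0$, to a zero of $\cF_\lambda$ in the same ball.

\paragraph{Step 5: the area is not zero.}
Consider such zeros of $\cF_\lambda$ as $\eta\to0$ and $|\lambda|\to\infty$. The equation for $a_0$ is
\[
\big(\nu_0j^2+ij(s_1+\lambda)\big)\hat a_0(j)+\hat\Sigma_0(j)=ijG_0\,\overline{\hat a_2(j)\hat a_3(j)},
\]
where $\nu_0$ here denotes the coefficient in Eq.~\eqref{eq:diag}. It shows that $\lambda a_0$ is bounded in $L^2$. The term $\Sigma_0$ tends to a multiple of $\sin2\varphi$, so $\lambda\hat a_0(1)\to-G_0B_2B_3/4$. Since $a_1'\to B_1\cos\varphi$,
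\[
\lambda\mathsf A\longrightarrow-\tfrac14G_0B_1B_2B_3\ne0 .
\]
We now fix $\eta$ small and $|\lambda|$ large, with $\lambda G_0>0$. Then $\mathsf A<0$.

\paragraph{End of the proof.}
Let $(U,u,s,b)=\Xi_\delta$, along the subsequence of Step 4. Eqs.~\eqref{eq:modes} and \eqref{eq:H} give
\[
\cT_0U+\cA(1-P)u=H_1+O(\delta)\qquad\text{in }H^7 .
\]
Pairing with $1$ and $\psi$ gives $\sum_kS(\kappa_k)\pa_{\varphi_k}U=O(\delta)$ in $H^7$. By Prop.~\ref{prop:triad} i), the inverse of $S(n_1\kappa_1+n_2\kappa_2)$ is $O(|n|^3)$ at the lattice points off the three resonant lines. On these lines, its inverse on the complement of the kernel is bounded. So $U$ is within $O(\delta)$ in $H^4$ of its orthogonal projection on the functions of the form \eqref{eq:U}.

Let $\mathsf A_\delta$ be the area of this projection; it tends to $\mathsf A$. The condition $\la\hat H(0),\psi\ra=0$ and Eqs.~\eqref{eq:H2}--\eqref{eq:H} now give Eq.~\eqref{eq:area} for $\mathsf A_\delta$, up to $O(\delta)$. By Eq.~\eqref{eq:Eb},
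\begin{equation}\label{eq:b}
b=\varsigma_\delta\,(c_4,\sqrt r,0)+O(\delta),\qquad\varsigma_\delta=-C_*\mathsf A_\delta/c_4\longrightarrow\varsigma>0 .
\end{equation}

Next, $g=O(\delta)$ in $H^8(\mathbb T^2;H^1)$. The equation expresses $\cA g$ through first derivatives of $g$ and a smooth source of size $O(\delta)$. Each use of elliptic regularity thus gains one derivative in $q$ and loses one in $\varphi$. After three steps, $g=O(\delta)$ in $H^5(\mathbb T^2;H^4(\Hq))\subset C^2$.

So \eqref{eq:ansatz} is a positive $C^2$ solution, and its averaged tensor has a uniform spectral gap. The increments in $z$ of its oscillating part are bounded by
\[
C\min\big(\delta,\ |z-z'|/\delta\big)\le C|z-z'|^{1/2}.
\]
Finally, $f(z/\varsigma_\delta,q)$ solves the kinetic equation with $\eps=\varsigma_\delta\delta^3$. By Eq.~\eqref{eq:b}, it differs from $M_{\bar q(z)}$ by $O(\delta(1+|z|))$.
\end{proof}

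\section{Conclusion}

For every noise level and kernel, and for $\nu\ge\nu_0(d,K)$, the formal derivation of Ref.~\cite{Q} is valid at the rate $o(\eps^{1/3})$ and can fail at the rate $O(\eps^{1/3})$. In particular, locally uniform convergence to an analytic local equilibrium does not imply the SOHQ, even under a uniform $C^{1/2}$ bound.

Like the statement of Ref.~\cite{Q}, Th.~\ref{th:limit} identifies limits. It does not assert convergence for given initial data. Some questions remain open. The lower bound on $\nu$ is used only through Eq.~\eqref{eq:coer}, and we have not proved that inequality for all $\nu>0$. We have not determined the critical rate in $L^m$ for $m<4$. Finally, we make no claim about the stability of the waves of Th.~\ref{th:opt}.

\appendix
\section{The constants of the model: some properties}

\begin{proposition}\label{prop:const}
For every $d>0$ we have $0<c_4\le1/4$ and $\zeta>0$. Moreover,
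\begin{equation}\label{eq:ineq}
\zeta\Big(c-\frac{c_4^2}{2c+c_4}\Big)+c_4^2<c_1d .
\end{equation}
In particular $c\ge c_4$ and $c_1d>c_4^2$.
\end{proposition}

\begin{proof}
In this proof $u=1-q_0^2$ and $a=1-c_1=\frac43\la u\ra$. Thus $\zeta=a-2c_4$ and $c=1-3c_4$.

\paragraph{Three bounds on $c_4$.}
For a function $h(u)$, direct differentiation gives
\begin{equation}\label{eq:Aphi}
\cA(\phi_1h)=\phi_1\Big((8+2\beta-4\beta u)h-\big(10-16u-4\beta u(1-u)\big)h'-4u(1-u)h''\Big).
\end{equation}
Take $h=1$ and pair with $\psi_1$. By Eq.~\eqref{eq:const},
\[
\Lambda:=\frac{\|\phi_1\|^2}{\la\phi_1,\cA^{-1}\phi_1\ra}=8+2\beta-10\beta c_4 .
\]

With $h=e^{\beta u/4}$, the right-hand side of Eq.~\eqref{eq:Aphi} is $(8-\frac\beta2+\frac34\beta^2u(1-u))\phi_1h$. A smooth function which is odd in $q_0$ and in $q_1$ is a smooth multiple of $\phi_1h$. An integration by parts then shows that $\cA\ge8-\beta/2$ on such functions. Hence $\Lambda\ge8-\beta/2$.

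The vector field $\mathsf Y=q_0\pa_{q_1}-q_1\pa_{q_0}$ is divergence free and $\mathsf Y\log M=-2\phi_1$. So $2\la g,\phi_1\ra=\la\mathsf Yg\ra$ for all $g$. Taking $g=\phi_1$, and then $g=\cA^{-1}\phi_1$ with the Cauchy--Schwarz inequality, gives
\[
2\|\phi_1\|^2=\beta c_1,\qquad4\la\phi_1,\cA^{-1}\phi_1\ra\le\la q_0^2+q_1^2\ra=\tfrac12(1+c_1).
\]
Thus $\Lambda\ge4\beta c_1/(1+c_1)$.

Finally, $|\nabla(q_0q_1)|^2=q_0^2+q_1^2-4q_0^2q_1^2$, so that
\[
\Lambda\le\|\nabla\phi_1\|^2/\|\phi_1\|^2=\beta(1+c_1)/c_1-4 .
\]
The three bounds on $\Lambda$ read
\begin{equation}\label{eq:c4}
c_4\le\frac14,\qquad10c_4\le4d+\frac{2a}{2-a},\qquad10c_4\ge6d-\frac a{c_1}.
\end{equation}

\paragraph{Bounds on $c_1$.}
Primes now denote derivatives in $\beta$. We have $c_1'=\frac43(\la u^2\ra-\la u\ra^2)$ and $\la u(1-u)\ra=3\|\phi_1\|^2/\beta^2=3c_1/(2\beta)$. Therefore
\begin{equation}\label{eq:riccati}
c_1'=\tfrac14(1-c_1)(1+3c_1)-2c_1/\beta,\qquad c_1(0)=0 .
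\end{equation}

Let $\Phi=24c_1/((1-c_1)(2+5c_1))$. Wherever $\Phi\le\beta$, Eq.~\eqref{eq:riccati} gives $c_1'\ge(1-c_1)(1+4c_1)/12$, and so
\[
\Phi'\ge\frac{4+16c_1+10c_1^2+40c_1^3}{4+16c_1+5c_1^2-25c_1^3}>1 .
\]
Since $\Phi(0)=0$, it follows that $\Phi\ge\beta$. With the last bound in Eq.~\eqref{eq:c4}, this gives
\begin{equation}\label{eq:lower}
c_1d\ge\frac{a(7-5a)}{12},\qquad c_4\ge\frac a4>0 .
\end{equation}

Eq.~\eqref{eq:riccati} also gives $(\beta^2c_1)'\le\beta^2/3$, so $c_1\le\beta/9$. At $\beta=4$ we thus have $a\ge5/9$, and $a-a^2/6-d>0$. At any zero of $a-a^2/6-d$, its derivative equals $a^2(\frac1{12}+\frac{5a}{36}-\frac{a^2}{24})>0$. Hence
\begin{equation}\label{eq:upper}
d<a-a^2/6\qquad\text{for }\beta\ge4 .
\end{equation}

\paragraph{End of the proof.}
If $a>1/2$, then $\zeta>0$ because $c_4\le1/4$. If $a\le1/2$, then $\beta>4$, and Eqs.~\eqref{eq:c4} and \eqref{eq:upper} give
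\[
10c_4<5a-\frac{2a^2}3+\frac{a^2}{2-a}\le5a .
\]
So $\zeta>0$ in both cases, and $2c_4<a\le4c_4$.

By Eq.~\eqref{eq:lower}, to prove Eq.~\eqref{eq:ineq} it suffices to show that
\[
\frac{a(7-5a)}{12}-(a-2c_4)\Big(1-3c_4-\frac{c_4^2}{2-5c_4}\Big)-c_4^2>0
\]
for $2c_4\le a\le4c_4$ and $0<c_4\le1/4$. This expression is concave in $a$. At $a=2c_4$ it equals $c_4(7-16c_4)/6>0$. At $a=4c_4$ it equals
\[
\frac{a(32-60a+31a^2)}{48(8-5a)},
\]
which is positive because the quadratic has negative discriminant.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BCL} C. Berthon, F. Coquel, P. G. LeFloch. Why many theories of shock waves are necessary. Kinetic relations for nonconservative systems. arXiv:1006.1102.
\bibitem{CRS} B. Coppi, M. N. Rosenbluth, R. N. Sudan. Nonlinear interactions of positive and negative energy modes in rarefied plasmas (I). \emph{Ann. Physics} 55 (1969).
\bibitem{DDN} P. Degond, A. Diez, M. Na. Bulk topological states in a new collective dynamics model. arXiv:2101.10864.
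\bibitem{DF} P. Degond, A. Frouvelle. Macroscopic limit of a Fokker-Planck model of swarming rigid bodies. arXiv:2307.15560.
\bibitem{DFM} P. Degond, A. Frouvelle, S. Merino-Aceituno. A new flocking model through body attitude coordination. \emph{Math. Models Methods Appl. Sci.} 27 (2017), 1005--1049.
\bibitem{Q} P. Degond, A. Frouvelle, S. Merino-Aceituno, A. Trescases. Quaternions in collective dynamics. arXiv:1701.01166.
\bibitem{Hyp} P. Degond, A. Frouvelle, S. Merino-Aceituno, A. Trescases. Hyperbolicity and nonconservativity of a hydrodynamic model of swarming rigid bodies. \emph{Quart. Appl. Math.} 82 (2024), 35--64.
\bibitem{DM} P. Degond, S. Motsch. Continuum limit of self-driven particles with orientation interaction. \emph{Math. Models Methods Appl. Sci.} 18 (2008).
\bibitem{GL} N. Guo, Y.-L. Luo. Preprint on the hydrodynamic limit of the self-organized kinetic model for body attitude coordination. (Cited from memory, for attribution only.)
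\bibitem{HMR} J. K. Hunter, A. Majda, R. Rosales. Resonantly interacting, weakly nonlinear hyperbolic waves. II. Several space variables. \emph{Stud. Appl. Math.} 75 (1986).
\bibitem{JLZ} N. Jiang, Y.-L. Luo, T.-F. Zhang. Coupled Self-Organized Hydrodynamics and Navier-Stokes models: local well-posedness and the limit from the Self-Organized Kinetic-fluid models. arXiv:1712.10134.
\bibitem{JXZ} N. Jiang, L. Xiong, T.-F. Zhang. Hydrodynamic limits of the kinetic self-organized models. arXiv:1508.04640.
\bibitem{Ly} T. Lyons. Differential equations driven by rough signals. \emph{Rev. Mat. Iberoamericana} 14 (1998).
\bibitem{MR} A. Majda, R. Rosales. Resonantly interacting weakly nonlinear hyperbolic waves. I. A single space variable. \emph{Stud. Appl. Math.} 71 (1984).
\bibitem{SK} Y. Shizuta, S. Kawashima. Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann equation. \emph{Hokkaido Math. J.} 14 (1985).
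\bibitem{Y} L. C. Young. An inequality of the H\"older type, connected with Stieltjes integration. \emph{Acta Math.} 67 (1936).
\end{thebibliography}

\end{document}
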